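\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Patrascu}{P\u{a}tra\c{s}cu}

\title{Cell-Probe Lower Bounds without Online Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alman, Wang and Yu proved that a data structure spending $o(\log n)$ amortized
time on the Group Range problem, or on Dynamic Connectivity in forests, can do
little better than guess: it answers a $(1/2+\delta)$-fraction of the queries
correctly with probability at most $2^{-\Omega(\delta^2n)}$. They introduced an
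online model of communication for this purpose, and gave a separate
communication lower bound for each problem.

We prove both theorems by one short argument, consisting of an exponential
moment estimate for the updates and a single use of the Azuma--Hoeffding
inequality for the queries. Connectivity becomes the special case of the
symmetric group. This also strengthens the connectivity theorem. For amortized
time $\epsilon\log n$, we need only $\delta^2\gg\epsilon$, where the original
proof needs $\delta^2\gg1/\log(1/\epsilon)$.
\end{abstract}

\section{Introduction}

In Yao's cell-probe model~\cite{Yao81}, the cost of a data structure is the
number of memory accesses it makes, and all other computation is free.
\Patrascu{} and Demaine~\cite{PD06} showed that partial sums and dynamic
connectivity both cost $\Omega(\log n)$ per operation in this model, for data
structures that err rarely or never. Alman, Wang and Yu~\cite{AWY18} showed that
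the same cost must be paid by a data structure that is only slightly more
accurate than a coin, and that achieves this only with exponentially small
probability. In this paper we give a simpler, self-contained proof of their two
data structure lower bounds.

Throughout, $\log$ is the binary logarithm, $\exp$ is the natural exponential,
and $[m]=\{0,\ldots,m-1\}$. We write $\delta^2\gg\epsilon$ if
$\delta^2/\epsilon$ exceeds a sufficiently large constant, which depends only on
the constants hidden in the other hypotheses.

\subsection{Group Range Problem}

Fix a finite group $G$ and an injective encoding $e:G\to\{0,1\}^s$. The
\emph{Group Range Problem} is to maintain an array $a_0,\ldots,a_{n-1}\in G$,
initially all equal to the identity, under two operations:
\begin{itemize}
  \item Update$(i,a)$ replaces $a_i$ by $a$.
  \item Query$(i,j,b)$ asks for bit $b$ of $e(a_ia_{i+1}\cdots a_j)$.
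\end{itemize}
When a group element fits in $O(1)$ cells, a balanced tree of partial products
takes $O(\log n)$ time per operation. The main theorem of~\cite{AWY18} says that
anything much faster is almost useless.

\begin{theorem}\label{thm:group}
Let $\log|G|=\Theta(\log n)$ and $s\le(1+\epsilon)\log|G|$, where
$\delta^2\gg\epsilon\ge\Omega(1/\log n)$ and $n$ is sufficiently
large.\footnote{This is the setting of polynomial-size groups
in~\cite{AWY18}, whose proof also uses $s=\Theta(\log n)$. Some lower bound on
$|G|$ is necessary, since $G=\mathbb{Z}_2$ admits time
$O(\log n/\log\log n)$; see~\cite{PD06}.}
There is a distribution over sequences of $n$ updates and $n$ queries on which
every randomized cell-probe data structure with word size $w=\Theta(\log n)$
satisfies
\[
  \Pr\bigl[\text{at most $\epsilon n\log n$ probes, and at least a
  $(\tfrac12+\delta)$-fraction of answers correct}\bigr]\le\exp(-\delta^2n).
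\]
\end{theorem}

\subsection{Dynamic Connectivity}

In \emph{Dynamic Connectivity}, updates insert and delete edges of an undirected
graph on $n$ vertices, and a query asks whether two given vertices lie in the
same component. For forests, $O(\log n)$ time per operation
suffices~\cite{ST83}.

\begin{theorem}\label{thm:conn}
Let $\delta^2\gg\epsilon\ge\Omega(1/\log n)$, with $n$ sufficiently large. There
is a distribution over sequences of $O(n)$ updates and queries, throughout which
the graph is a forest, on which every randomized cell-probe data structure with
word size $w=\Theta(\log n)$ satisfies
\[
  \Pr\bigl[\text{at most $\epsilon n\log n$ probes, and at least a
  $(\tfrac12+\delta)$-fraction of answers correct}\bigr]\le\exp(-\delta^2n/3).
\]
\end{theorem}

In~\cite{AWY18}, both probability bounds have the form
$2^{-\Theta(\delta^2n)}$, and Theorem~\ref{thm:conn} is proved under the
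stronger hypothesis $\delta^2\gg1/\log(1/\epsilon)$. For a small constant
advantage $\delta$, their version gives an amortized lower bound of
$2^{-O(1/\delta^2)}\log n$, and ours gives $\Omega(\delta^2\log n)$. Neither of
our hard distributions depends on $\epsilon$ or $\delta$.

\subsection{Our Technique and Related Work}

The closest earlier proof, and the simplest one we know of, is the original one
in~\cite{AWY18}. It splits time into pairs of adjacent intervals and turns each
pair into an online communication game. For Group Range, the game is analyzed by
an entropy estimate conditioned on the pattern of earlier correct answers. The
games are then combined using an extremal argument on the hypercube, a convex
error function, and a union bound over the ways to distribute time and accuracy
among them. For connectivity, the game needs a second and longer analysis, with
a round-compression lemma (the Monologue Lemma), a generalized Chernoff bound, a
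non-product distribution on matchings, and an encoding argument.

We avoid these steps by making two changes.
\begin{enumerate}
  \item We treat the randomness of the updates and that of the queries
    separately. For the updates it is enough to sum over all possible contents
    of the cells shared by two intervals. This bounds an exponential moment, and
    such bounds multiply over disjoint pairs of intervals.
  \item Our queries run through the bits of the encoding in a \emph{fixed
    order}; only the queried prefix is random. A graph can be rewired in advance
    for the next batch of bits, so connectivity follows by a direct reduction.
\end{enumerate}

Several ingredients are not ours. The tree of intervals, the charging of probes
to its nodes, the bit-reversal order, and the layered graph that composes
permutations come from \Patrascu{} and Demaine~\cite{PD06}. From~\cite{AWY18} we
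take the idea of answering a query from an out-of-date memory, at the price of
one mistake per shared cell; our guess tables are essentially the answers of
their player Bob. We also follow them in using evenly spaced prefixes, a
martingale over the queries, and a hub vertex. Summing over descriptions with
weights that decay in their length is the standard union bound behind Kraft's
inequality. Reductions from partial sums to connectivity go back
to~\cite{MSVT94,HF98}, for the group $\mathbb{Z}_2$.

Weinstein and Yu~\cite{WY16} earlier proved an amortized lower bound with
exponentially small success probability, for queries with many output bits.
Recently, Ko~\cite{Ko26} proved amortized $\Omega((\log n/\log\log n)^2)$ bounds
for harder Boolean problems, with small constant error per query. We use neither
result. The bound for online set intersection in~\cite{AWY18} plays no role in
the data structure lower bounds, and we do not revisit it.

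\subsection{Organization}

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:overview} outlines
the argument. Section~\ref{sec:group} proves a lower bound for an arbitrary
finite group and deduces Theorem~\ref{thm:group}. Section~\ref{sec:conn} deduces
Theorem~\ref{thm:conn}.

\section{The Cell-Probe Model}\label{sec:model}

The memory has $2^w$ cells of $w$ bits, with arbitrary initial contents that do
not depend on the input. A probe reads one cell and may overwrite it. Each
operation is carried out by a finite decision tree of probes, chosen according
to its arguments and its position in the sequence.\footnote{Finiteness is no
restriction: an operation that exceeds the total time budget may be cut off with
an arbitrary answer.} Queries may write to memory, and only the memory persists
between operations. A randomized data structure is a distribution over
deterministic ones. We use two standard facts; the first is an induction on the
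probes.

\begin{fact}\label{fact:local}
Run the same operations of a deterministic data structure from two memory
states. If the states agree on every cell probed in the first run, then the two
runs make the same probes, write the same values and give the same answers.
\end{fact}

\begin{fact}[Azuma--Hoeffding inequality~\cite{Hoe63,Azu67}]\label{fact:azuma}
Let $\xi_1,\ldots,\xi_N$ be adapted to a filtration $(\mathcal{F}_j)_{j=0}^N$,
with $\xi_j\in[-c_j,c_j]$ for constants $c_j$. Then for $x\ge0$,
\[
  \Pr\Bigl[\sum_j\bigl(\xi_j-\E[\xi_j\mid\mathcal{F}_{j-1}]\bigr)\ge x\Bigr]
  \le\exp\Bigl(-\frac{x^2}{2\sum_jc_j^2}\Bigr).
\]
\end{fact}

\section{Proof Overview}\label{sec:overview}

Consider adjacent intervals of operations $I_A$ and $I_B$, and suppose that few
cells are probed in both. Just before a query in $I_B$, imagine undoing the work
of $I_A$ in every cell that $I_B$ has not yet touched. From this memory, record
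the answer the data structure would give to each query that might come next.
These guesses almost always match its real answer, because each shared cell can
spoil only one query.

The guesses can be right for two reasons. First, they may be correlated with the
full table of true answers. This is a matter of luck in the \emph{updates}. Once
all other operations are fixed, the guesses are determined by the few shared
cells, whereas the updates in $I_A$ make the true table nearly uniform. A union
bound therefore applies, and it does not matter that the set of shared cells
depends on future queries. Second, the queries may happen to land where the
guesses are right. This is luck in the \emph{queries}, and it is a martingale,
because the guesses are made before the query is drawn.

To finish, we average over logarithmically many interval lengths. Each probe is
charged at most once, while a typical query lies in some $I_B$ for about half of
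the lengths.

\section{The Group Range Problem}\label{sec:group}

We first describe the hard distribution and state a general lower bound for it.
We then derive that bound from a lemma about a single pair of intervals, and
finally prove the lemma.

\subsection{Step One: The Hard Distribution}

Let $G$ be any finite group and $e:G\to\{0,1\}^s$ any injective encoding. Take
positive integers $h$, $L$ and $T$, with $T$ a multiple of $2^L$. We use the
first $m=h2^L$ array positions. Let $\rev(t)\in[2^L]$ be the number obtained by
reversing the last $L$ bits of $t$. The distribution $\cD(h,L,T)$ consists of
$T$ \emph{rounds}, and round $t\in[T]$ is as follows.
\begin{enumerate}
  \item Each of the $h$ positions $i\in[m]$ with $i\equiv\rev(t)\pmod{2^L}$ is
    updated, in increasing order, to a uniformly random element of $G$.
  \item For $b=0,\ldots,s-1$ in turn, a uniformly random $y_{t,b}\in[m]$ is
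    drawn and Query$(0,y_{t,b},b)$ is asked. We call this query $(t,b)$.
\end{enumerate}
All random choices are independent. The number of queries is $N=Ts$.

\begin{theorem}\label{thm:general}
Suppose that $0<9\gamma\le\delta\le1/2$ and
\[
  \log|G|\ge(1-\gamma^2)s,\qquad h\ge\gamma^{-2},\qquad L\ge\gamma^{-2}.
\]
On $\cD(h,L,T)$, the probability that a randomized data structure with word size
$w$ makes at most $\gamma^2NL\min\{1,h/w\}$ probes and answers at least
$(\frac12+\delta)N$ queries correctly is at most
$2\exp(-2(\delta-9\gamma)^2N)$.
\end{theorem}

Apart from the leading factor $2$, this is Hoeffding's bound for $N$ independent
guesses that are each correct with probability $\frac12+9\gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Take $h=s$ and $L=\lfloor\frac12\log n\rfloor$, so that $m=O(\sqrt n\log n)$.
Let $T$ be the largest multiple of $2^L$ with $Ts\le n$. Then $\cD(h,L,T)$ has
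$N$ updates and $N$ queries, where $n-m<N\le n$. Append fixed operations to
bring both counts to $n$.

Put $\gamma=c\sqrt\epsilon$ for a large constant $c$. Since
$h,L,w=\Theta(\log n)$ and $\epsilon\ge\Omega(1/\log n)$, the three displayed
conditions of Theorem~\ref{thm:general} hold, and its probe budget is at least
$\epsilon n\log n$. Since $\delta^2\gg\epsilon$, we may assume
$100\gamma\le\delta\le1/2$. For large $n$ we have $m\le\gamma N$, so accuracy
$\frac12+\delta$ on all queries implies accuracy $\frac12+\delta-\gamma$ on the
first $N$. The probability in question is thus at most
$2\exp(-2(\delta-10\gamma)^2N)\le2\exp(-1.6\,\delta^2N)$. This is at most
$\exp(-\delta^2n)$, because $N/n\to1$ and $\delta^2n\to\infty$.
\end{proof}

\subsection{Step Two: Combining the Subproblems}

For the rest of this section, assume the hypotheses of
Theorem~\ref{thm:general}. By conditioning on its random choices, we may assume
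that the data structure $D$ is deterministic. Let $P$ be its total number of
probes.

\paragraph{Subproblems.}
For each \emph{level} $\ell\in[L]$, cut $[T]$ into consecutive intervals of
$2^{\ell+1}$ rounds. Each such interval is a \emph{subproblem} $v$, with first
half $I_A(v)$ and second half $I_B(v)$. Let $C(v)$ be the set of cells probed in
both halves. Summing over the subproblems of all levels,
\begin{equation}\label{eq:charge}
  \sum_v|C(v)|\le P.
\end{equation}
Indeed, charge each cell of $C(v)$ to its first probe in $I_B(v)$. The previous
probe to that cell lies in $I_A(v)$, and the rounds of these two probes
determine $v$. So no probe is charged twice.

Round $t$ lies in a second half at level $\ell$ exactly when bit $\ell$ of $t$
is $1$. Define its weight
\[
  W_t=\frac2L\,\bigl|\{v:t\in I_B(v)\}\bigr|.
\]
For uniform $t\in[T]$ the last $L$ bits are independent and unbiased, so $W_t$
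has mean $1$ and variance $1/L\le\gamma^2$. Using Cauchy--Schwarz for the first
inequality, we get
\begin{equation}\label{eq:weights}
  \sum_t|W_t-1|\le\gamma T,\qquad \sum_tW_t^2\le(1+\gamma^2)T.
\end{equation}

\paragraph{Tables.}
Write answers as signs. A \emph{table} is a function
$[m]\times[s]\to\{\pm1\}$. The \emph{true table} $f_t$ lists the correct answers
after the updates of round $t$, so $f_t(y,b)$ is bit $b$ of $e(a_0\cdots a_y)$.
For a table $g$, let
\[
  \ip{g}{f_t}=\frac1m\sum_{y\in[m]}\sum_{b\in[s]}g(y,b)f_t(y,b).
\]
The next lemma is proved in Section~\ref{sec:single}.

\begin{lemma}\label{lem:sub}
Let $v$ be a subproblem with $k$ rounds in each half. There are random tables
$g_{v,t}$, for $t\in I_B(v)$, with the following properties.
\begin{enumerate}[(a)]
  \item The column $g_{v,t}(\cdot,b)$ is determined by the operations before
    query $(t,b)$.
  \item On all but at most $|C(v)|$ of the queries $(t,b)$ in $I_B(v)$, the
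    answer of $D$ is $g_{v,t}(y_{t,b},b)$.
  \item The variable
    $Z_v=\gamma h\sum_{t\in I_B(v)}\ip{g_{v,t}}{f_t}-3w|C(v)|$ satisfies
    \[
      \E\bigl[\exp(Z_v)\bigm|\text{operations before }I_A(v)\bigr]
      \le\exp(4\gamma^2hks).
    \]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $S_t\in[-s,s]$ be the number of correct answers minus the number of wrong
answers in round $t$, and let $S=\sum_tS_t$. Accuracy $\frac12+\delta$ means
$S\ge2\delta N$. Define
\[
  \xi_{t,b}=\frac2L\sum_{v:\,t\in I_B(v)}g_{v,t}(y_{t,b},b)\,f_t(y_{t,b},b),
  \qquad
  \Gamma=\frac1L\sum_v\sum_{t\in I_B(v)}\ip{g_{v,t}}{f_t},
\]
and $\Delta=\sum_{t,b}\xi_{t,b}-2\Gamma$. By \eqref{eq:weights}, then property
(b) and \eqref{eq:charge},
\begin{equation}\label{eq:score}
  S\;\le\;\gamma N+\sum_tW_tS_t
  \;=\;\gamma N+\frac2L\sum_v\sum_{t\in I_B(v)}S_t
  \;\le\;\gamma N+\frac{4P}{L}+2\Gamma+\Delta.
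\end{equation}

\emph{Luck in the queries.}
Given the operations before query $(t,b)$, the table $f_t$ and, by (a), the
columns $g_{v,t}(\cdot,b)$ are fixed, while $y_{t,b}$ is uniform. Hence the
conditional expectations of the $\xi_{t,b}$ sum to $2\Gamma$. As
$|\xi_{t,b}|\le W_t$, Fact~\ref{fact:azuma} and \eqref{eq:weights} give
\begin{equation}\label{eq:queries}
  \Pr[\Delta\ge(2\delta-17\gamma)N]
  \le\exp\Bigl(-\frac{(2\delta-17\gamma)^2N}{2(1+\gamma^2)}\Bigr)
  \le\exp(-2(\delta-9\gamma)^2N).
\end{equation}
The last step uses $(2\delta-18\gamma)(1+\gamma)\le2\delta-17\gamma$.

\emph{Luck in the updates.}
A level with halves of length $k$ has $T/(2k)$ disjoint subproblems, and each
$Z_v$ is determined by the operations up to the end of $I_B(v)$. Applying (c) to
them from last to first gives
$\E\exp(\sum_{v\text{ in the level}}Z_v)\le\exp(2\gamma^2hN)$. By convexity, the
average over levels, $Z=\frac1L\sum_vZ_v$, also satisfies
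$\E\exp(Z)\le\exp(2\gamma^2hN)$. By Markov's inequality,
\begin{equation}\label{eq:updates}
  \Pr[Z\ge3\gamma^2hN]\le\exp(-\gamma^2hN)\le\exp(-N)
  \le\exp(-2(\delta-9\gamma)^2N).
\end{equation}

Suppose that neither of the events in \eqref{eq:queries} and \eqref{eq:updates}
occurs, and that $P\le\gamma^2NL\min\{1,h/w\}$. By \eqref{eq:charge},
$\gamma h\Gamma\le Z+3wP/L<6\gamma^2hN$, so $\Gamma<6\gamma N$. Also
$4P/L\le4\gamma N$. Now \eqref{eq:score} gives $S<17\gamma N+\Delta<2\delta N$.
So $D$ can be both fast and accurate only if one of the two events occurs.
\end{proof}

\subsection{Step Three: A Single Subproblem}\label{sec:single}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
We drop $v$ from the notation and write $k=2^\ell$.

\emph{The guess tables.}
Just before a query $(t,b)$ in $I_B$, form the \emph{stale memory} as follows.
Cells already probed in $I_B$ have their current contents, and all other cells
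have the contents they had at the start of $I_A$. Let $g_t(y,b)$ be the answer
that $D$ would give at this moment to Query$(0,y,b)$, if run on the stale
memory. These runs are hypothetical and do not affect the real execution.
Property (a) is immediate.

The stale and real memories differ only on cells probed in $I_A$ and not yet in
$I_B$. By Fact~\ref{fact:local}, the real answer is $g_t(y_{t,b},b)$ unless the
real query probes such a cell. In that case the query makes the first probe in
$I_B$ to some cell of $C$, which happens once per cell. This proves (b).

For (c), let $X$ be the list of values written by the updates in $I_A$. Fix all
other random choices up to the end of $I_B$, including the queries. The entries
of $X$ remain independent and uniform, and it suffices to prove the bound with
the expectation taken over $X$ alone.

\emph{A short record determines the guesses.}
Let the \emph{record} $M$ list the cells of $C$, with their addresses and their
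contents at the end of $I_A$. Take the memory at the start of $I_A$, which is
fixed, and overwrite it with $M$. The result agrees with the real memory at the
start of $I_B$ on every cell probed in $I_B$, since such a cell either lies in
$C$ or was untouched in $I_A$. By Fact~\ref{fact:local}, running $I_B$ from this
state reproduces all the real probes and writes. These determine every stale
memory. Hence $g_t$ depends on $X$ only through $M$, and we write $g_t=g_t^M$.

\emph{Fixed guesses are nearly uncorrelated with the truth.}
Put $K=hk$ and $d=2^{L-\ell}$, so that $m=Kd$. In $I_A$ the last $\ell$ bits of
the round number take all values, and the other bits are constant. So $I_A$
updates, once each, the $K$ positions of one residue class modulo $d$. Rounds in
$I_B$ differ from those in $I_A$ in bit $\ell$, so they update a different
class, and $X$ stays in the array throughout $I_B$.

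Fix $t\in I_B$ and $o\in[d]$, and consider the prefix products
$p_j=a_0\cdots a_{o+jd}$, for $j\in[K]$, after the updates of round $t$. For
$j\ge1$, the quotient $p_{j-1}^{-1}p_j$ is a product of $d$ consecutive entries,
of which exactly one belongs to $X$ and the rest are fixed. These $K-1$
quotients are therefore independent and uniform in $G$. Since $e$ is injective,
the $K\times s$ block of $f_t$ formed by the rows $y\equiv o\pmod d$ takes any
given value with probability at most
\[
  |G|^{-(K-1)}\le2^{-(1-\gamma^2)(K-1)s}\le2^{-Ks}\cdot2^{2\gamma^2Ks},
\]
where we used $\gamma^2K\ge\gamma^2h\ge1$. Let $(g'_t)_{t\in I_B}$ be any tables
not depending on $X$, and let $R_{t,o}$ be the sum of $g'_t(y,b)f_t(y,b)$ over
this block. Summing over all $2^{Ks}$ sign patterns of the block, and using
$\cosh\gamma\le\exp(\gamma^2/2)$,
\[
  \E\exp(\gamma R_{t,o})\le2^{2\gamma^2Ks}(\cosh\gamma)^{Ks}
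  \le\exp(3\gamma^2Ks).
\]
Since $m=hkd$, the quantity $h\sum_{t\in I_B}\ip{g'_t}{f_t}$ is the average of
the $kd$ variables $R_{t,o}$. By convexity,
\begin{equation}\label{eq:fixed}
  \E\exp\Bigl(\gamma h\sum_{t\in I_B}\ip{g'_t}{f_t}\Bigr)\le\exp(3\gamma^2Ks).
\end{equation}

\emph{Summing over records.}
Let $\mu$ range over the possible values of $M$, and let $|\mu|$ be the number
of cells in $\mu$. For every $X$,
\[
  \exp(Z_v)\le\sum_\mu\exp(-3w|\mu|)\,
  \exp\Bigl(\gamma h\sum_{t\in I_B}\ip{g^\mu_t}{f_t}\Bigr),
\]
because the term $\mu=M$ equals the left side. There are at most $4^{wj}$
records with $j$ cells, and $4^w\exp(-3w)\le1/2$, so
$\sum_\mu\exp(-3w|\mu|)\le2$. Applying \eqref{eq:fixed} to each $\mu$ gives
$\E\exp(Z_v)\le2\exp(3\gamma^2Ks)\le\exp(4\gamma^2Ks)$, which is (c).
\end{proof}

\section{Dynamic Connectivity Lower Bound}\label{sec:conn}

We obtain Theorem~\ref{thm:conn} by simulating $\cD(h,L,T)$ for a symmetric
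group in a forest.

\subsection{Hard Distribution}

Let $h=\lfloor\frac12\log n\rfloor$, $U=\{0,1\}^h$ and $B=|U|=2^h$. Let $G$ be
the group of permutations of $U$, with $(\pi\sigma)(u)=\pi(\sigma(u))$. Encode
$\pi$ by listing the first bit of $\pi(u)$ for every $u\in U$, then the second
bit for every $u$, and so on. Thus $s=hB$, and the bit with index $b=(r,u)$ is
$\pi(u)_r$. Since $B!\ge(B/4)^B$,
\begin{equation}\label{eq:stirling}
  \log|G|\ge(1-2/h)s.
\end{equation}
Let $L$ be the largest integer for which $m=h2^L$ satisfies $(m+1)B+1\le n$, and
let $T=2^L$. Then $L=\Theta(\log n)$, and $N=Ts=mB$ lies between $n/3$ and $n$
for large $n$.

The graph has a hub $z$ and vertices $(i,u)$ for $0\le i\le m$ and $u\in U$; any
remaining vertices stay isolated. We represent the entry $a_i$ by the matching
that joins $(i+1,u)$ to $(i,a_i(u))$ for every $u$. Starting from the empty
graph, insert the $m$ identity matchings. Then draw a sequence from
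$\cD(h,L,T)$ and translate it as follows.
\begin{itemize}
  \item For Update$(i,\pi)$, delete the identity matching between layers $i$ and
    $i+1$, and then insert the matching of $\pi$. This is legal because
    $T=2^L$, so each position is updated exactly once.
  \item For Query$(0,y,(r,u))$, ask whether $(y+1,u)$ is connected to $z$. The
    $B$ queries of a round that share the same $r$ are consecutive. Before the
    first of them, insert an edge from $z$ to each $(0,u')$ with $u'_r=1$. After
    the last of them, delete these edges.
\end{itemize}
There are $N$ initial insertions, $2N$ further updates of matching edges, $N$
updates of hub edges, and $N$ queries. This is at most $5n$ operations.

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
When all matchings are in place, they form $B$ disjoint paths, each with one
vertex in layer $0$. The hub has at most one edge to each path, so the graph is
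a forest. At all other times it is a subgraph of such a forest. The path through
$(y+1,u)$ meets layer $0$ at $(0,(a_0\cdots a_y)(u))$. It is therefore joined to
$z$ exactly when bit $r$ of $(a_0\cdots a_y)(u)$ is $1$, so each connectivity
query has the same answer as the group query it came from.

A connectivity data structure thus yields a data structure for $\cD(h,L,T)$ with
the same answers and no more probes. Its initial memory is the state after the
initial insertions. The hub updates are carried out as part of the first and
last query of their batch, which is allowed because queries may write.

Put $\gamma=c\sqrt\epsilon$ for a large constant $c$. By \eqref{eq:stirling},
and since $h,L,w=\Theta(\log n)$ and $\epsilon\ge\Omega(1/\log n)$, the three
displayed conditions of Theorem~\ref{thm:general} hold, and its probe budget is
at least $\epsilon n\log n$. Since $\delta^2\gg\epsilon$, we may assume
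$100\gamma\le\delta\le1/2$. For large $n$, the probability in question is at
most
\[
  2\exp(-2(\delta-9\gamma)^2N)\le\exp(-\delta^2N)\le\exp(-\delta^2n/3).
  \qedhere
\]
\end{proof}

\end{document}
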